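\documentclass[prd,preprint,amsmath,amssymb,aps,nofootinbib]{revtex4-1}

\begin{document}
\title{Exact harmonic amplitudes and a three-harmonic approximation for gravitational waveforms from binaries with two precessing spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gravitational-wave signal from a simply precessing binary is a sum of five unmodulated harmonics, two of which usually dominate. When both black holes have misaligned spins, the orbit also nutates. The five harmonics are then modulated themselves, and their shapes depend on the relative phase of the spins. We obtain a decomposition into unmodulated harmonics for generic masses, spins and opening angles, which is exact for the orbit-averaged second post-Newtonian dynamics. Every amplitude has a closed form: a cubic polynomial in the frequency of the harmonic, divided by a hyperbolic sine or cosine. The same form, with a polynomial of higher degree, holds for all higher multipoles. The amplitudes are ordered by two parameters, $b_1$ and $b_2$, one for each spin. This leads to a three-harmonic approximation, for which we prove an explicit error bound and find the worst orientation. For unequal masses, the fraction of signal power that it misses is of fourth order in the $b_i$. When the harmonics are resolved, any two filters that are independent of the relative spin phase miss a fraction of second order. The relative spin phase can therefore be searched over analytically, and the third harmonic provides a signal-to-noise ratio for two-spin effects.
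\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Black-hole spins that are tilted away from the orbital angular momentum $\mathbf L$ cause the plane of a binary to precess around the total angular momentum $\mathbf J$, and this modulates the gravitational-wave signal \cite{ACST,Kidder}. If the opening angle $\beta$ between $\mathbf L$ and $\mathbf J$ varies only slowly, the signal separates into five harmonics, each resembling a non-precessing waveform \cite{LO}. Fairhurst, Green, Hoy, Hannam and Muir \cite{FGHHM} showed that successive harmonics are suppressed by $b=\tan(\beta/2)$, and that the first two are often sufficient. Their approximation has been used to predict when precession is measurable \cite{Green}, and their harmonics underlie recent searches \cite{McIsaac,DH,Zhou}.

With two misaligned spins, $\beta$ oscillates on the precession timescale. The five harmonics can still be defined, but they are no longer free of modulations. This is so even for weak precession: if the two in-plane spin angular momenta are similar in size, the second harmonic nearly vanishes once per nutation cycle. In addition, a different set of harmonics is needed for every initial relative phase of the spins.

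A great deal is known about the two-spin dynamics. The orbit-averaged second post-Newtonian (2PN) equations are integrable \cite{Racine,Kesden,Correia,Colin2}. Their solution in elliptic functions and integrals is used in waveform models \cite{Chatz,EFPE,Morras}, and there has been progress on the unaveraged problem \cite{Cho,Colin1,PW}. These results provide the motion, from which a modulated waveform is assembled. Less is known about its spectrum. Waveforms with one precession frequency for each spin were constructed perturbatively, for nearly aligned or small spins, in Refs.~\cite{KCY,CKYC}. Closest to our work, Zhao, Kesden and Gerosa \cite{ZKG} expanded $\mathbf L$ for generic spins in harmonics of the precession and nutation frequencies. They left the coefficients as integrals, found numerically that two of them dominate, and suggested that such a series would be useful for waveforms.

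Here we obtain the spectrum of the waveform itself in closed form, with no expansion in the opening angle or the nutation amplitude. The main result is Eqs.~(\ref{eq:decomp}) and (\ref{eq:amps}). We reach it by showing that the orbital frame moves like a heavy spherical top. The theta-function solution of the top is classical \cite{Top}, as is the Fourier expansion of a theta quotient, due to Jacobi and Kronecker \cite{Weil}. To our knowledge, their application to the binary, the resulting waveform amplitudes and the error bounds are new.

We describe the dynamics in Sec.~\ref{sec:prec} and derive the decomposition in Sec.~\ref{sec:wave}, leaving higher multipoles to the Appendix. We then introduce the three-harmonic approximation (Sec.~\ref{sec:three}) and bound its error (Sec.~\ref{sec:valid}). Finally, we consider the implications for searches (Sec.~\ref{sec:search}) and for the observability of two-spin effects (Sec.~\ref{sec:obs}).

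\section{Precession induced by two spins}
\label{sec:prec}

We use geometric units and consider a circular binary with masses $m_1\ge m_2$, total mass $M$, $q=m_1/m_2$ and $\eta=m_1m_2/M^2$. The separation $r$ is defined by $L=\eta M\sqrt{Mr}$. It is convenient to introduce
\begin{equation}
\sigma_i=M/m_i,\qquad \mathbf S_0=\sigma_1\mathbf S_1+\sigma_2\mathbf S_2,\qquad \Lambda=\mathbf L\cdot\mathbf S_0=LM^2\chi_{\rm eff}.
\end{equation}
Since $\sigma_1+\sigma_2=\sigma_1\sigma_2=1/\eta$, we have $\sigma_i^2=(\sigma_i-1)/\eta$.

Until Sec.~\ref{sec:three} we neglect radiation reaction. The orbit-averaged 2PN Hamiltonian, including the spin-orbit, spin-spin and quadrupole-monopole couplings, is \cite{Correia,Colin2}
\begin{equation}\label{eq:H}
H=H_0(L)+\frac{1}{4r^3}\left(J^2+6\Lambda-\frac{3\eta\Lambda^2}{L^2}\right),
\end{equation}
where $H_0$ collects the terms that do not depend on the directions of the spins. It conserves $\mathbf J$, $L$ and $\Lambda$. Each spin rotates with angular velocity $\partial H/\partial\mathbf S_i$. Because $\mathbf L$ generates rotations of the orbit, the frame defined by the separation vector and $\hat{\mathbf L}$ rotates with angular velocity $\partial H/\partial\mathbf L$. Statements that we call exact refer to these dynamics. Differentiating gives
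\begin{equation}\label{eq:angvel}
\frac{\partial H}{\partial\mathbf S_i}=\Omega_J\hat{\mathbf J}+\kappa\sigma_i\mathbf L,\qquad
\frac{\partial H}{\partial\mathbf L}=\Omega_J\hat{\mathbf J}+\mathbf W+\Omega_L\hat{\mathbf L},
\end{equation}
where
\begin{equation}
\Omega_J=\frac{J}{2r^3},\qquad
\kappa=\frac{3}{2r^3}\left(1-\chi_{\rm eff}\sqrt{\frac Mr}\right),\qquad
\mathbf W=\kappa\left(\mathbf S_0+\frac{\mathbf L}{\eta}\right),
\end{equation}
and $\Omega_L=(\partial H/\partial L)_{J,\Lambda}-\kappa L/\eta$. The quantities $\Omega_J$, $\Omega_L$ and $\kappa$ are constant, and $\kappa>0$ for $r>M$.

Let a prime denote the time derivative in the frame rotating about $\mathbf J$ at the rate $\Omega_J$. Then $\mathbf L'=\kappa\,\mathbf S_0\times\mathbf L$, while
\begin{equation}
\mathbf S_0'=\kappa\,\mathbf L\times(\sigma_1^2\mathbf S_1+\sigma_2^2\mathbf S_2)=\frac{\kappa}{\eta}\,\mathbf L\times(\mathbf S_0-\mathbf J).
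\end{equation}
The terms containing $\mathbf S_0$ cancel in $\mathbf W'$, leaving
\begin{equation}\label{eq:top}
\hat{\mathbf L}'=\mathbf W\times\hat{\mathbf L},\qquad
\mathbf W'=g\,\hat{\mathbf J}\times\hat{\mathbf L},\qquad g=\frac{\kappa^2JL}{\eta}.
\end{equation}
These are the equations of a spherical top with axis $\hat{\mathbf L}$ and angular velocity $\mathbf W$, with gravity acting along $-\hat{\mathbf J}$.%
\footnote{As a check, an upright top is unstable when $W^2<4g$. With $\mathbf S_1$ aligned and $\mathbf S_2$ anti-aligned, and $\chi_i=S_i/m_i^2$, equality holds at $(m_1-m_2)\sqrt{r/M}=(\sqrt{m_1\chi_1}\pm\sqrt{m_2\chi_2})^2$. These are the known boundaries of the up-down instability \cite{updown}.}

Writing $u=\cos\beta$, we see from Eq.~(\ref{eq:top}) that
\begin{equation}
W_J=\mathbf W\cdot\hat{\mathbf J},\qquad W_L=\mathbf W\cdot\hat{\mathbf L},\qquad E=\tfrac12W^2+gu
\end{equation}
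are conserved. We also define $p_\pm=W_L\pm W_J$. The square of $\dot u=\hat{\mathbf J}\cdot(\mathbf W\times\hat{\mathbf L})$ is the Gram determinant of the three vectors, so that
\begin{align}
\dot u^2=P(u)&=2(E-gu)(1-u^2)-W_J^2-W_L^2+2W_JW_Lu\nonumber\\
&=2g(u-u_1)(u-u_2)(u-u_3).\label{eq:cubic}
\end{align}
When $\beta$ is constant, the harmonics of Ref.~\cite{FGHHM} are already unmodulated. We treat the generic case, in which $\beta$ varies and $p_+p_-\neq0$. Since $P(\mp1)=-p_\pm^2$, the roots are then ordered as $-1<u_1<u_2<1<u_3$, and
\begin{equation}\label{eq:sn}
u=u_1+(u_2-u_1)\,\mathrm{sn}^2\!\left(\frac{K\vartheta}{\pi}\right),\qquad
\dot\vartheta=\omega=\frac{\pi}{K}\sqrt{\frac{g(u_3-u_1)}{2}}.
\end{equation}
Here $\vartheta$ is the nutation phase and $\omega$ is the nutation frequency. The elliptic parameter is $(u_2-u_1)/(u_3-u_1)$, and $K$ and $K'$ are the corresponding complete and complementary integrals. Two dimensionless constants will appear throughout:
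\begin{equation}
y=\frac{\pi K'}{K},\qquad c=\frac{\omega}{2\sqrt g}.
\end{equation}
As a function of complex $\vartheta$, $u$ is even, has periods $2\pi$ and $2iy$, and has one double pole in each period cell. Setting $\vartheta=-iy+\omega w$ and matching powers of $w$ in Eq.~(\ref{eq:cubic}) gives
\begin{equation}\label{eq:pole}
u=\frac{2}{gw^2}+\frac{E}{3g}+O(w^2).
\end{equation}

\section{Harmonic decomposition of the waveform from a nutating binary}
\label{sec:wave}

Let $(\alpha,\beta,\Phi_S)$ be the Euler angles of the orbital frame relative to an inertial frame aligned with $\mathbf J$, where $\alpha$ is the azimuth of $\mathbf L$. Its Cayley--Klein parameters are
\begin{equation}
\xi_\pm=\sqrt{\frac{1\pm u}{2}}\;e^{i(\Phi_S\pm\alpha)/2}.
\end{equation}
Since $\xi_-/\xi_+=be^{-i\alpha}$, the five-harmonic waveform of Ref.~\cite{FGHHM} can be written as
\begin{equation}\label{eq:five}
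h(t)=\mathrm{Re}\left[A_o\sum_{k=0}^4\mathcal A_k\,\xi_+^{4-k}\xi_-^k\right].
\end{equation}
This holds for any motion of the frame, provided that only the $(2,\pm2)$ multipoles are present in it. Their amplitude $A_o$, in which we include the distance, is taken to be constant on the precession timescale. The coefficients depend on the detector responses $F_{+,\times}$ and on the angle $\theta_{\rm JN}$ between $\mathbf J$ and the line of sight:
\begin{align}
\mathcal A_0=\mathcal A_4^\star&=\tfrac12F_+(1+\cos^2\theta_{\rm JN})-iF_\times\cos\theta_{\rm JN},\nonumber\\
\mathcal A_1=-\mathcal A_3^\star&=2\sin\theta_{\rm JN}\,(F_+\cos\theta_{\rm JN}-iF_\times),\label{eq:Ak}\\
\mathcal A_2&=3F_+\sin^2\theta_{\rm JN}.\nonumber
\end{align}

Our first task is to separate $\xi_\pm$ into a uniform rotation and a periodic function. The angular velocity of the frame has projections $\dot\alpha+u\dot\Phi_S$ on $\hat{\mathbf J}$ and $\dot\Phi_S+u\dot\alpha$ on $\hat{\mathbf L}$. Comparison with Eq.~(\ref{eq:angvel}) gives $\dot\Phi_S\pm\dot\alpha=\Omega_L\pm\Omega_J+p_\pm/(1\pm u)$, and therefore
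\begin{equation}\label{eq:logd}
\frac{\dot\xi_\pm}{\xi_\pm}=\frac i2(\Omega_L\pm\Omega_J)+\frac{\pm\dot u+ip_\pm}{2(1\pm u)}.
\end{equation}

The right-hand side is an elliptic function of time. By Eq.~(\ref{eq:pole}), it has a simple pole of residue $-1$ at the pole of $u$. Its only other possible poles are the two zeros of $1\pm u$, where $\dot u^2=-p_\pm^2$. The residue is $1$ at the zero with $\pm\dot u=ip_\pm$, and it vanishes at the other.

To locate these zeros, let $|d|$ increase from $0$ to $y$. Along $\vartheta=id$, $u$ decreases from $u_1$ to $-\infty$. Along $\vartheta=\pi+id$, it increases from $u_2$ to $u_3$. On both lines $\dot u=-i\omega\,\partial u/\partial d$. The poles of residue $1$ are thus at $\vartheta_+=id_+$ and $\vartheta_-=\pi+id_-$, where
\begin{equation}\label{eq:d}
d_+=\omega\,\mathrm{sgn}(p_+)\int_{-1}^{u_1}\frac{du}{\sqrt{-P}},\qquad
d_-=\omega\,\mathrm{sgn}(p_-)\int_{u_2}^{1}\frac{du}{\sqrt{-P}}.
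\end{equation}
These are elliptic integrals of the first kind. We will use them in the combinations
\begin{equation}
x_\pm=\tfrac12(y-d_\pm),\qquad 0<x_\pm<y.
\end{equation}

Now let $\Theta(\vartheta)=\theta_1(\vartheta/2)$ be the Jacobi theta function of nome $e^{-y}$. It is entire, has simple zeros on the period lattice and nowhere else, and satisfies $\Theta(\vartheta+2\pi)=-\Theta(\vartheta)$ and $\Theta(\vartheta+2iy)=-e^{y-i\vartheta}\Theta(\vartheta)$ \cite{WW}. It follows that the functions
\begin{equation}\label{eq:Z}
Z_\pm(\vartheta)\propto\frac{\Theta(\vartheta-\vartheta_\pm)}{\Theta(\vartheta-iy)}
\end{equation}
have period $2\pi$ and obey
\begin{equation}\label{eq:mult}
Z_\pm(\vartheta+2iy)=\pm e^{2x_\pm}Z_\pm(\vartheta).
\end{equation}
The logarithmic derivative of $Z_\pm$ has the same poles and residues as Eq.~(\ref{eq:logd}), so by Liouville's theorem the two differ by a constant. The constant is imaginary, because $|\xi_\pm|$ and $Z_\pm$ are both periodic. Hence
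\begin{equation}\label{eq:floquet}
\xi_\pm\propto e^{i(\Omega_L\pm\Omega_J)t/2}\,e^{i\nu_\pm t}Z_\pm(\vartheta)
\end{equation}
for some real $\nu_\pm$.

We find $\nu_\pm$ by following the phase through one nutation cycle. If $d_\pm>0$, the zero in Eq.~(\ref{eq:Z}) can be moved onto the pole without crossing the real axis, so $Z_\pm$ has winding number zero. If $d_\pm<0$, shifting the zero by $2iy$ produces a factor $e^{-i\vartheta}$, so the winding number is $-1$. Averaging Eq.~(\ref{eq:logd}) over $\vartheta$ then gives
\begin{equation}\label{eq:nu}
\nu_\pm=\frac{p_\pm}{2}\left\langle\frac{1}{1\pm u}\right\rangle+\frac\omega2\left(1-\mathrm{sgn}\,p_\pm\right),
\end{equation}
in which the average is a complete elliptic integral of the third kind.

\subsection{Obtaining the harmonics}

All of the amplitudes follow from one contour integral. Suppose that $G$ has period $2\pi$, has poles only at $-iy$ and its lattice translates, and obeys $G(\vartheta+2iy)=(-1)^ke^{2x}G(\vartheta)$. Write $G=\sum_nG_ne^{-in\vartheta}$ for real $\vartheta$, and integrate $Ge^{in\vartheta}$ clockwise around the rectangle with corners $\pm\pi$ and $\pm\pi-2iy$. The vertical sides cancel, and we obtain
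\begin{equation}
\left[1-(-1)^ke^{-2(x-ny)}\right]G_n=-ie^{ny}\mathop{\rm Res}_{z=0}\left[G(z-iy)e^{inz}\right].
\end{equation}
Let $D_k$ stand for $\sinh$ when $k$ is even and $\cosh$ when $k$ is odd. Then, wherever the denominator is nonzero,
\begin{equation}\label{eq:res}
G_n=\frac{-ie^{x}}{2D_k(x-ny)}\mathop{\rm Res}_{z=0}\left[G(z-iy)e^{inz}\right].
\end{equation}

We first apply this to $Z_\pm$, normalized so that $|Z_\pm|=|\xi_\pm|$ and $Z_\pm(0)$ is real. On the real axis the modulus is even and the phase is odd, so $Z_\pm(-\vartheta)=Z_\pm(\vartheta)^\star$. The Fourier coefficients are therefore real, and by analytic continuation
\begin{equation}\label{eq:norm}
Z_\pm(\vartheta)Z_\pm(-\vartheta)=\tfrac12(1\pm u)
\end{equation}
everywhere. Denote the residue of $Z_\pm$ at $-iy$ by $2ic_\pm e^{-x_\pm}$. By Eq.~(\ref{eq:mult}), the left side of Eq.~(\ref{eq:norm}) behaves as $\pm4c_\pm^2/z^2$ at $\vartheta=z-iy$. By Eq.~(\ref{eq:pole}), the right side behaves as $\pm\omega^2/(gz^2)$. Thus $c_\pm^2=c^2$, and we fix the signs of $Z_\pm$ so that $c_\pm=c$. Renaming the two functions $X=Z_+$ and $Y=Z_-$, we have
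\begin{equation}\label{eq:XY}
X(\vartheta)=\sum_{n=-\infty}^\infty\frac{c\,e^{-in\vartheta}}{\sinh(x_+-ny)},\qquad
Y(\vartheta)=\sum_{n=-\infty}^\infty\frac{c\,e^{-in\vartheta}}{\cosh(x_--ny)}.
\end{equation}
Equation~(\ref{eq:floquet}) becomes $\xi_+=e^{i\bar\Phi/2}X$ and $\xi_-=e^{i(\bar\Phi/2-\bar\alpha)}Y$. The mean orbital phase $\bar\Phi$ and mean precession phase $\bar\alpha$ absorb the constant phases, and advance uniformly:
\begin{equation}\label{eq:rates}
\frac{d\bar\Phi}{dt}=\Omega_L+\Omega_J+2\nu_+,\qquad
\frac{d\bar\alpha}{dt}=\Omega_P:=\Omega_J+\nu_+-\nu_-.
\end{equation}

Next we take $G=X^{4-k}Y^k$, for which $x=(4-k)x_++kx_-$. Its pole is of fourth order, so we need four terms in the expansion of each factor. Integrating Eq.~(\ref{eq:logd}) with the help of Eq.~(\ref{eq:pole}), and using the residue just found, gives
\begin{equation}\label{eq:laurent}
Z_\pm(\omega w-iy)=\frac{ie^{-x_\pm}}{\sqrt g\,w}\exp\left[-i\nu_\pm w+\frac{E\pm3g}{12}w^2\pm\frac{igp_\pm}{12}w^3+O(w^4)\right].
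\end{equation}
We introduce
\begin{equation}
m=2-k,\qquad \nu_{kn}=(4-k)\nu_++k\nu_--n\omega,
\end{equation}
so that, with $z=\omega w$,
\begin{equation}
e^xG(z-iy)e^{inz}=\frac{1}{g^2w^4}\exp\left[-i\nu_{kn}w+\frac{2E+3mg}{6}w^2+\frac{ig(2W_J+mW_L)}{6}w^3+O(w^4)\right].
\end{equation}
The residue in $z$ is $\omega/g^2$ times the coefficient of $w^3$ in the exponential. Substituting into Eqs.~(\ref{eq:res}) and (\ref{eq:five}), we arrive at the decomposition
\begin{equation}\label{eq:decomp}
h(t)=\mathrm{Re}\left[A_o\sum_{k=0}^4\sum_{n=-\infty}^\infty\mathcal A_k\,a_{kn}\,e^{i(2\bar\Phi-k\bar\alpha-n\vartheta)}\right],
\end{equation}
with
\begin{equation}\label{eq:amps}
\boxed{\;a_{kn}=\frac{\omega}{12g^2}\,\frac{\nu_{kn}^3-(2E+3mg)\,\nu_{kn}+g\,(2W_J+mW_L)}{D_k\big((4-k)x_++kx_--ny\big)}\;}
\end{equation}
At the exceptional parameters for which the denominator vanishes, $a_{kn}$ is given by the convolution of the series in Eq.~(\ref{eq:XY}), which is always finite.

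Each term of Eq.~(\ref{eq:decomp}) has a constant amplitude and a constant frequency, offset from that of the leading term by $k\Omega_P+n\omega$. The sum converges geometrically in $n$. Elliptic integrals enter only through the constants $\omega$, $y$, $x_\pm$ and $\nu_\pm$, after which every amplitude is elementary.

Two further applications of Eq.~(\ref{eq:res}) are useful. Taking $G=X(-\vartheta)Y(\vartheta)$, with $x=x_--x_+$, we find the direction of $\mathbf L$:
\begin{equation}\label{eq:Lperp}
\sin\beta\,e^{-i\alpha}=2\xi_+^\star\xi_-=\frac\omega g\sum_n\frac{\Omega_P+n\omega-\Omega_J}{\cosh(x_--x_+-ny)}\,e^{-i(\bar\alpha+n\vartheta)}.
\end{equation}
Up to labelling and the origin of the phases, this evaluates the integrals in Eq.~(27) of Ref.~\cite{ZKG}. Taking instead $G=Y(-\vartheta)Y(\vartheta)=-4c^2/z^2+O(1)$, with $x=0$, we find the opening angle:
\begin{equation}\label{eq:sin2}
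\sin^2\frac\beta2=\left\langle\sin^2\frac\beta2\right\rangle+4c^2\sum_{n\ge1}\frac{n\cos n\vartheta}{\sinh ny}.
\end{equation}

\subsection{Hierarchy of the harmonics}

From here on we assume that $p_+>0$, so that $x_+<y/2$. This is a mild restriction. Since $|\mathbf S_0|\le M^2$,
\begin{equation}
p_+=\mathbf W\cdot(\hat{\mathbf L}+\hat{\mathbf J})\ge2\kappa M^2\cos\frac\beta2\left(\sqrt{\frac rM}\cos\frac\beta2-1\right),
\end{equation}
and it is enough that $\cos^2(\beta/2)>M/r$ at one point in the cycle.

We describe the size of the precession and of the nutation by
\begin{equation}
s=\sin\frac{\beta_{\max}}2,\qquad \Delta=\sin^2\frac{\beta_{\max}}2-\sin^2\frac{\beta_{\min}}2\le s^2.
\end{equation}
These control $y$ and $x_+$. Subtracting the values of Eq.~(\ref{eq:sin2}) at $\vartheta=0$ and $\pi$ gives a sum of positive terms, the first of which implies
\begin{equation}\label{eq:ybound}
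\frac1{\sinh y}\le\frac{\Delta}{8c^2}.
\end{equation}
For $x_+$, recall that $u$ reaches $-\infty$ at $\vartheta=iy$, so that $x_+=\frac\omega2\int_{-\infty}^{-1}du/\sqrt{-P}$. Since $K\ge\pi/2$, Eq.~(\ref{eq:sn}) gives $u_3-u_1\ge2c^2$. With $v=u_1-u$ we then have $-P\ge2gv^2(v+2c^2)$, and
\begin{equation}\label{eq:xbound}
x_+\le\frac{c}{\sqrt2}\int_{2(1-s^2)}^\infty\frac{dv}{v\sqrt{v+2c^2}}=\mathrm{arcsinh}\frac{c}{\sqrt{1-s^2}}.
\end{equation}
As $|X|\le1$, the leading coefficient $X_0=c/\sinh x_+$ lies between $\sqrt{1-s^2}$ and $1$.

The two largest coefficients of $Y$ are those with $n=0$ and $n=1$. We take them as our precession parameters,
\begin{equation}\label{eq:b12}
b_1=\frac{c}{\cosh x_-},\qquad b_2=\frac{c}{\cosh(y-x_-)}.
\end{equation}
To see how they order the harmonics, set $\epsilon_1=e^{-x_-}$ and $\epsilon_2=e^{x_--y}$. Then $b_i=2c\epsilon_i/(1+\epsilon_i^2)$, $e^{-y}=\epsilon_1\epsilon_2$ and $Y_n\le2c\,\epsilon_1^{|1-n|}\epsilon_2^{|n|}$. Let $b_1,b_2\to0$ at fixed $c$. In this limit $s=\sum_nY_n\to0$, so $\sinh x_+\to c$ and $X_n=O((\epsilon_1\epsilon_2)^{|n|})$. Multiplying the series and applying the triangle inequality to the exponents gives
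\begin{equation}\label{eq:hier}
a_{kn}=O\!\left(b_1^{|k-n|}\,b_2^{|n|}\right).
\end{equation}
This is the two-spin counterpart of the hierarchy $b^k$ of Ref.~\cite{FGHHM}. The amplitudes that begin at second order or lower have the leading values
\begin{gather}
a_{00}\simeq1,\qquad a_{10}\simeq b_1,\qquad a_{11}\simeq b_2,\nonumber\\
a_{20}\simeq b_1^2,\qquad a_{21}\simeq2b_1b_2,\qquad a_{22}\simeq b_2^2,\qquad
a_{0,\pm1}\simeq\mp\frac{2e^{\pm x_+}}{c}\,b_1b_2.\label{eq:leading}
\end{gather}

The parameters have a simple meaning when $S_i/L\to0$ at fixed $q>1$. By Eq.~(\ref{eq:angvel}), each spin then precesses uniformly at $\Omega_i=(1+3\sigma_i)L/(2r^3)$. The component of $\mathbf L$ transverse to $\mathbf J$ balances the two transverse spins $S_{i\perp}$, as in the perturbative solutions of Refs.~\cite{KCY,CKYC}. Matching to Eq.~(\ref{eq:Lperp}) gives
\begin{equation}\label{eq:smallspin}
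b_i\simeq\frac{S_{i\perp}}{2L},\qquad \Omega_P\simeq\Omega_1,\qquad \Omega_P+\omega\simeq\Omega_2,\qquad c\simeq\frac{q-1}{2\sqrt q}.
\end{equation}

This limit also provides a check of Eq.~(\ref{eq:amps}). In units where $g=1$, and with $\lambda=e^{x_+}=\sqrt q$, we have $W_J=W_L=2\nu_+=\lambda+\lambda^{-1}$, $\omega=2\nu_-=2c=\lambda-\lambda^{-1}$ and $2E=W_J^2+2$. For $(k,n)=(0,0)$ the cubic equals $12\sinh(4x_+)/\omega$. For $(1,0)$, $(1,1)$ and $(2,0)$ it equals $6\lambda^3$, $6\lambda^{-3}$ and $6\lambda^2\omega$. The resulting amplitudes are $1$, $b_1$, $b_2$ and $b_1^2$, as required.

\section{The three-harmonic approximation}
\label{sec:three}

To describe an inspiral, we make the usual adiabatic approximation \cite{Kesden,ZKG}. The direction of $\mathbf J$ and the value of $\chi_{\rm eff}$ are held fixed, while $L$ decreases slowly and $dJ/dL=\langle u\rangle$. The phases $\bar\Phi$, $\bar\alpha$ and $\vartheta$ are the integrals of their slowly varying frequencies, plus initial values $\phi_o$, $\alpha_o$ and $\vartheta_o$. As in Ref.~\cite{FGHHM}, we pass to the frequency domain by evaluating all of the precession quantities at the separation that corresponds to the gravitational-wave frequency $f$. These steps are approximations, and the remaining results refer to the waveform that they define,
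\begin{equation}\label{eq:fd}
h(f)=\sum_{k,n}\mathcal B_{kn}h^{kn}(f),\qquad \mathcal B_{kn}=\mathcal A_ke^{i(2\phi_o-k\alpha_o-n\vartheta_o)},
\end{equation}
where
\begin{equation}
h^{kn}(f)=A_o(f)\,a_{kn}(f)\,e^{i[2\bar\Phi(f)-k\bar\alpha(f)-n\vartheta(f)]}
\end{equation}
and the initial values have been removed from the phases in $h^{kn}$.%
\footnote{We assume that the labels $n$ are continuous across the band. They can jump only if $x_-$ reaches $0$ or $y$. This requires $b_i=c$, and so cannot occur while $s<c$. When $\mathbf L$ passes through $\mathbf J$, $p_-$ changes sign at $x_-=y/2$ and the jumps in the two terms of Eq.~(\ref{eq:nu}) cancel.}
The initial nutation phase $\vartheta_o$, which specifies the relative phase of the spins, now appears only in constant coefficients.

According to Eq.~(\ref{eq:hier}), there is one harmonic at zeroth order and there are two at first order. Keeping these defines the \textit{three-harmonic approximation},
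\begin{equation}\label{eq:3harm}
h_{\rm 3harm}=\mathcal B_{00}h^{00}+\mathcal B_{10}h^{10}+\mathcal B_{11}h^{11}.
\end{equation}
It consists of a carrier and two sidebands, offset from it by $\Omega_P$ and $\Omega_P+\omega$. At leading order, the $k=1$ harmonic of Ref.~\cite{FGHHM} is the sum of the sidebands. Its envelope is proportional to $|b_1+b_2e^{-i\vartheta}|$, so nutation appears as the beating of one sideband against the other.

\section{Validity of the three-harmonic waveform}
\label{sec:valid}

We use the norm $|h|^2=4\int|h(f)|^2df/S_n(f)$, where $S_n$ is the noise spectrum. An overbar will denote the average over the band with weight $|A_o(f)|^2/S_n(f)$.

First consider a population with fixed intrinsic evolution, isotropic orientation and uniformly distributed $\vartheta_o$. Averaging over $\alpha_o$ and $\vartheta_o$ removes every cross term in $|h|^2$, whether or not the harmonics are orthogonal. Averaging over polarization gives $\langle F_+^2\rangle=\langle F_\times^2\rangle$. The average of Eq.~(\ref{eq:Ak}) over $\cos\theta_{\rm JN}$ is then $\langle|\mathcal A_k|^2\rangle=\frac45\binom4k\langle F_+^2\rangle$. Parseval's theorem gives
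\begin{equation}
\sum_{k,n}\binom4ka_{kn}^2=\left\langle(|X|^2+|Y|^2)^4\right\rangle=1,
\end{equation}
so the fraction of the mean signal power carried by each harmonic is
\begin{equation}\label{eq:w}
w_{kn}=\binom4k\,\overline{a_{kn}^2}.
\end{equation}
The error of any truncation is thus known from Eq.~(\ref{eq:amps}). For three harmonics,
\begin{equation}\label{eq:loss}
\frac{\langle|h-h_{\rm 3harm}|^2\rangle}{\langle|h|^2\rangle}=\overline{\mathcal L},\qquad
\mathcal L=1-a_{00}^2-4a_{10}^2-4a_{11}^2.
\end{equation}
The overlap $O$ between the two waveforms satisfies $|h|^2(1-O^2)\le|h-h_{\rm 3harm}|^2$. Hence $\overline{\mathcal L}$ also bounds the power-weighted mean of $1-O^2$.

Summing the omitted terms in Eq.~(\ref{eq:leading}), with $\cosh2x_+\to1+2c^2$, gives the leading behavior
\begin{equation}\label{eq:lossLO}
\mathcal L=6(b_1^4+b_2^4)+\left(40+\frac8{c^2}\right)b_1^2b_2^2+O\!\left((b_1+b_2)^6\right).
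\end{equation}

We can also bound $\mathcal L$ without assuming that anything is small. Let
\begin{equation}
\delta_X^2=\sum_{n\neq0}X_n^2,\qquad \delta_Y^2=\sum_{n\neq0,1}Y_n^2,\qquad \Gamma^2=\frac1{c^2}+\frac1{1-s^2}.
\end{equation}
Because $x_+<y/2$, the addition formula gives $\sinh y\le2\cosh x_+\sinh(y-x_+)$. Together with $\sinh na\ge n\sinh a$ for $a>0$, this shows that for $n\ge1$,
\begin{equation}
|X_n|\le\frac{2c\cosh x_+}{n\sinh y},\qquad |X_{-n}|\le\frac{c}{n\sinh y}.
\end{equation}
Equation~(\ref{eq:xbound}) is equivalent to $\cosh x_+\le c\,\Gamma$. Summing over $n$ and using Eq.~(\ref{eq:ybound}), we obtain
\begin{equation}\label{eq:dX}
\delta_X^2\le\frac{5\pi^2}{384}\Gamma^2\Delta^2\le\left(\frac38\Gamma\Delta\right)^2.
\end{equation}
For $Y$, we use $\cosh(a+y)\ge\cosh a\cosh y$ for $a\ge0$. Each omitted coefficient is then smaller than its inner neighbor by at least a factor $\cosh y$. Since $\sum_nY_n^2\le s^2$,
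\begin{equation}\label{eq:dY}
\delta_Y\le\frac{s}{\cosh y}\le\frac{s\Delta}{8c^2}.
\end{equation}

A truncated Fourier series is the best mean-square approximation with the given frequencies, so any other choice of coefficients bounds its error. For $k=0$ we approximate $X^4$ by $X_0^4$. As $|X|\le1$ and $X_0\le1$, the root-mean-square error is at most $4\delta_X$. For $k=1$ we approximate $X^3Y$ by $X_0^3(b_1+b_2e^{-i\vartheta})$, with error at most $3s\delta_X+\delta_Y$. The harmonics with $k\ge2$ together contribute
\begin{equation}
\left\langle|Y|^4\left(6|X|^4+4|X|^2|Y|^2+|Y|^4\right)\right\rangle\le6s^4.
\end{equation}
Therefore $\mathcal L\le6s^4+16\delta_X^2+4(3s\delta_X+\delta_Y)^2$, and Eqs.~(\ref{eq:dX}) and (\ref{eq:dY}) give
\begin{equation}\label{eq:bound}
\mathcal L\le6s^4+\frac94\Gamma^2\Delta^2+\frac{s^2\Delta^2}{16}\left(9\Gamma+\frac1{c^2}\right)^2.
\end{equation}
Since $\Delta\le s^2$, the loss is of fourth order in the opening angle whenever $c$ is bounded away from zero. The bound weakens for small $c$, which occurs near equal masses and near the up-down instability. Equation~(\ref{eq:amps}) remains exact there, and Eq.~(\ref{eq:w}) shows which harmonics should be added.

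Next, we find the worst orientation. Fix $\theta_{\rm JN}$ and $F_{+,\times}$, and average only over $\alpha_o$ and $\vartheta_o$. With $N_k=\sum_n\overline{a_{kn}^2}$, the retained fraction of the power is
\begin{equation}
R=\frac{|\mathcal A_0|^2\,\overline{a_{00}^2}+|\mathcal A_1|^2\left(\overline{a_{10}^2}+\overline{a_{11}^2}\right)}{|\mathcal A_0|^2(N_0+N_4)+|\mathcal A_2|^2N_2+|\mathcal A_1|^2(N_1+N_3)}.
\end{equation}
For orthogonal harmonics, $R=O^2$ with no averaging. Equation~(\ref{eq:Ak}) shows that $|\mathcal A_2|\le6|\mathcal A_0|$. Replacing $|\mathcal A_2|$ by this bound turns $R$ into a weighted mean of two ratios, and so
\begin{equation}\label{eq:worst}
R\ge\min\left(\frac{\overline{a_{00}^2}}{N_0+36N_2+N_4},\;\frac{\overline{a_{10}^2}+\overline{a_{11}^2}}{N_1+N_3}\right).
\end{equation}
The two ratios are attained at $\theta_{\rm JN}=\pi/2$, for $F_\times=0$ and $F_+=0$ respectively. The bound is therefore sharp. By Eq.~(\ref{eq:hier}), both ratios differ from unity only at fourth order, so the accuracy of the approximation is uniform over orientations.

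The same argument applies to the two-harmonic waveform at constant $\beta$, where it gives a minimum overlap of $(1+36b^4+b^8)^{-1/2}$. For $b=0.3$ this is $0.88$, in agreement with the worst case found by sampling in Ref.~\cite{FGHHM}.

\section{Searching for binaries with two precessing spins}
\label{sec:search}

The search proposed in Ref.~\cite{FGHHM} extends directly to Eq.~(\ref{eq:3harm}). One orthonormalizes the three harmonics, filters each against the data, and adds the signal-to-noise ratios (SNRs) in quadrature. This maximizes over the three complex coefficients. It therefore covers the distance, the orientation and all three initial phases, including $\vartheta_o$. For a fixed template and time in Gaussian noise, the squared SNR is $\chi^2$ distributed with six degrees of freedom.

It is natural to ask whether two better-chosen filters could cover the same signals. Let $\Pi$ project onto the complex span of any $N$ filters, chosen independently of the orientation and initial phases. Up to normalization, the covariance of the population in Sec.~\ref{sec:valid} is
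\begin{equation}
\mathcal K=\sum_{k,n}w_{kn}\,|\hat h^{kn}\rangle\langle\hat h^{kn}|,\qquad \mathrm{tr}\,\mathcal K=1,
\end{equation}
where the $\hat h^{kn}$ have unit norm. The filters capture a fraction $\mathrm{tr}(\Pi\mathcal K)$ of the mean power. By Ky Fan's maximum principle \cite{Fan}, this cannot exceed the sum of the $N$ largest eigenvalues of $\mathcal K$. When the harmonics are orthogonal, the eigenvalues are the $w_{kn}$. The $N$ harmonics with the largest weights are then the \textit{optimal} set of $N$ filters.

A lower bound on the loss also holds without orthogonality. Suppose that the complex overlaps among the three leading harmonics have modulus at most $o<1/2$. The eigenvalues of their Gram matrix are at least $1-2o$, by Gershgorin's theorem. Their contribution to $\mathcal K$ thus has three eigenvalues no smaller than $(1-2o)\min(w_{00},w_{10},w_{11})$, and the remaining positive terms cannot lower these. Any two filters consequently miss a fraction
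\begin{equation}\label{eq:nogo}
\mathcal L_{\rm 2\,filters}\ge(1-2o)\min(w_{00},w_{10},w_{11})\simeq4(1-2o)\min\left(\overline{b_1^2},\overline{b_2^2}\right).
\end{equation}
When $b_1$ and $b_2$ are comparable, three filters are therefore both necessary and sufficient for a fourth-order loss. The two modulated harmonics of Ref.~\cite{FGHHM} avoid this bound only if they are regenerated for each $\vartheta_o$, which adds a dimension to the template bank.

As an illustration, take $q=2$ and in-plane spins $\chi_1=0.2$ and $\chi_2=0.8$, and evaluate the leading-order formulas at $r=20M$. Then $b_1\simeq b_2\simeq0.045$ and $c^2\simeq1/8$. For orthogonal harmonics, Eq.~(\ref{eq:nogo}) gives a loss of $8\times10^{-3}$ for the best two filters, while Eq.~(\ref{eq:lossLO}) gives $5\times10^{-4}$ for three. If instead $b_2\lesssim b_1^2$, the $(2,0)$ harmonic is a better third filter than $(1,1)$.

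\section{Observability of two-spin effects}
\label{sec:obs}

In the example above the gain in total power is small, and it need not offset the higher noise background of a third filter. The third harmonic matters more for measurement. Two harmonics give a single beat frequency, which is also what simple precession produces. A third is needed to reveal an independent frequency. Following the construction of the precession SNR in Ref.~\cite{FGHHM}, we define the \textit{nutation SNR}, $\rho_N$, as the smallest distance from $h_{\rm 3harm}$ to the span of any two of its harmonics. When they are orthogonal,
\begin{equation}
\rho_N=\min\left(|\mathcal A_0h^{00}|,\;|\mathcal A_1h^{10}|,\;|\mathcal A_1h^{11}|\right).
\end{equation}
The two sidebands share the factor $\mathcal A_1$. Their SNR ratio is therefore the same for every orientation and detector, and in the limit of Eq.~(\ref{eq:smallspin}) it equals $S_{2\perp}/S_{1\perp}$.

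Suppose that the template is fixed and that one specified harmonic is absent from the signal. In Gaussian noise, the squared SNR in its component orthogonal to the other two is $\chi^2$ distributed with two degrees of freedom. The 90\% threshold of $2.1$ used in Ref.~\cite{FGHHM} thus carries over. By Eq.~(\ref{eq:w}), the root-mean-square SNR of the weaker sideband is about $2\min(b_1,b_2)$ times that of the signal. In our example it reaches the threshold at a total SNR of about $24$.

This is only a guide to observability, since it ignores degeneracies with the intrinsic parameters. One of these can be read from Eq.~(\ref{eq:smallspin}). The ratio of the sideband offsets is $(4+3q)/(4+3/q)$, which equals $2$ at $q=(2+\sqrt{22})/3\approx2.2$. Near this mass ratio, the $(1,1)$ harmonic lies close in frequency to the $(2,0)$ harmonic of the primary spin. The two should then be fitted together, unless $b_1^2\ll b_2$, as in our example.

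\section{Discussion}
\label{sec:disc}

We have extended the decomposition of a precessing waveform into unmodulated harmonics from simple precession to generic two-spin precession, and obtained all of the amplitudes in closed form. The accuracy of a truncated waveform can now be calculated, without sampling over orientations and spin phases. For three harmonics we have given the exact mean error, a non-perturbative bound on it and the sharp worst case.

There are several limitations. The amplitudes are exact for the Hamiltonian of Eq.~(\ref{eq:H}), with co-precessing multipole amplitudes that are constant on the precession timescale. Higher-order spin couplings, multipole asymmetries and the merger are not included. The inspiral is treated adiabatically, and we have not bounded the error of that step. It will fail in transitional precession, and wherever the nutation period approaches the radiation-reaction time. We have made no numerical comparison with waveform models, and have not measured the sensitivity of a search.

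Any such comparison must allow for the treatment of the orbital phase. By Eq.~(\ref{eq:angvel}), the orbital frequency is $\Omega_L+W_L+\Omega_J\cos\beta$, which oscillates as the binary nutates. Models that rotate a smoothly evolving aligned-spin waveform omit this oscillation. For them, Eq.~(\ref{eq:sin2}) shows that the sum in Eq.~(\ref{eq:decomp}) acquires a common factor $e^{-2i\delta\phi}$, where
\begin{equation}
\delta\phi=\Omega_J\int(u-\langle u\rangle)\,dt=-\frac{8c^2\Omega_J}{\omega}\sum_{n\ge1}\frac{\sin n\vartheta}{\sinh ny}.
\end{equation}
This is of order $b_1b_2$. It changes the coefficient of $b_1^2b_2^2$ in Eq.~(\ref{eq:lossLO}), but not the order of the error.

The most direct application is to searches that already filter harmonics separately \cite{McIsaac,DH,Zhou}. With the harmonics found here, the relative spin phase could be marginalized together with the extrinsic parameters, and the weights $w_{kn}$ would indicate which filters to keep for each template. The decomposition should be most useful for long inspirals, in which many nutation cycles are observed and the sidebands are well resolved.

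\appendix*
\section{Extension to higher multipoles}

Consider a multipole $(\ell,m')$ whose amplitude in the orbital frame is constant on the precession timescale. Up to complex conjugation, it enters the inertial multipole $(\ell,m)$ through the factor $e^{i(m\alpha+m'\Phi_S)}d^{\ell}_{mm'}(\beta)$. Wigner's formula expresses this factor as a linear combination, with constant coefficients, of the monomials
\begin{equation}
\xi_+^{j_1}(\xi_+^\star)^{j_2}\,\xi_-^{j_3}(\xi_-^\star)^{j_4},\qquad
j_1-j_2=m'+m,\quad j_3-j_4=m'-m,\quad \sum_ij_i=2\ell.
\end{equation}
Setting $k=m'-m$, the factor equals $e^{i(m'\bar\Phi-k\bar\alpha)}G(\vartheta)$, where $G$ is the same combination of
\begin{equation}
X(\vartheta)^{j_1}X(-\vartheta)^{j_2}\,Y(\vartheta)^{j_3}Y(-\vartheta)^{j_4}.
\end{equation}
By Eq.~(\ref{eq:mult}), a shift of $2iy$ multiplies each of these monomials by the same number, $(-1)^ke^{2x}$, with $x=(2m'-k)x_++kx_-$. Moreover, $G$ has only one pole in each cell, of order at most $2\ell$. Equation~(\ref{eq:res}) therefore applies. If $\gamma_j$ is the coefficient of $z^{-j-1}$ in $G(z-iy)$, we obtain
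\begin{equation}
e^{i(m\alpha+m'\Phi_S)}d^{\ell}_{mm'}(\beta)=\sum_n\frac{Q(n)\,e^{i(m'\bar\Phi-k\bar\alpha-n\vartheta)}}{D_k\big((2m'-k)x_++kx_--ny\big)},
\end{equation}
where
\begin{equation}
Q(n)=-\frac{ie^x}{2}\sum_{j=0}^{2\ell-1}\gamma_j\frac{(in)^j}{j!}.
\end{equation}
The $\gamma_j$ follow algebraically by carrying the exponent in Eq.~(\ref{eq:laurent}) to order $w^{2\ell-1}$. A term with a vanishing denominator, such as $m=m'=n=0$, is again given by convolution of Eq.~(\ref{eq:XY}). Thus the amplitudes for every multipole are polynomials of degree at most $2\ell-1$ divided by a hyperbolic function, and Eq.~(\ref{eq:amps}) is the case $\ell=m'=2$.

\begin{thebibliography}{99}
\bibitem{ACST} T.~A. Apostolatos, C.~Cutler, G.~J. Sussman and K.~S. Thorne, Phys. Rev. D \textbf{49}, 6274 (1994).
\bibitem{Kidder} L.~E. Kidder, Phys. Rev. D \textbf{52}, 821 (1995).
\bibitem{LO} A.~Lundgren and R.~O'Shaughnessy, arXiv:1304.3332.
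\bibitem{FGHHM} S.~Fairhurst, R.~Green, C.~Hoy, M.~Hannam and A.~Muir, arXiv:1908.05707.
\bibitem{Green} R.~Green \textit{et al.}, arXiv:2010.04131.
\bibitem{McIsaac} C.~McIsaac, C.~Hoy and I.~Harry, Phys. Rev. D \textbf{108}, 123016 (2023).
\bibitem{DH} R.~Dhurkunde and I.~Harry, arXiv:2601.04276.
\bibitem{Zhou} Z.~Zhou \textit{et al.}, arXiv:2603.05784.
\bibitem{Racine} \'E.~Racine, arXiv:0803.1820.
\bibitem{Kesden} M.~Kesden, D.~Gerosa, R.~O'Shaughnessy, E.~Berti and U.~Sperhake, Phys. Rev. Lett. \textbf{114}, 081103 (2015); D.~Gerosa \textit{et al.}, arXiv:1506.03492.
\bibitem{Correia} A.~C.~M. Correia, Mon. Not. R. Astron. Soc. \textbf{457}, L49 (2016).
\bibitem{Colin2} T.~Colin, S.~Tanay, M.~Alva-Morales and P.~Anand, arXiv:2611.24492, Eq.~(4.2).
\bibitem{Chatz} K.~Chatziioannou, A.~Klein, N.~Cornish and N.~Yunes, arXiv:1606.03117.
\bibitem{EFPE} A.~Klein, arXiv:2106.10291.
\bibitem{Morras} G.~Morras, G.~Pratten and P.~Schmidt, arXiv:2502.03929; G.~Morras, G.~Pratten, P.~Schmidt and A.~Buonanno, arXiv:2604.11903.
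\bibitem{Cho} G.~Cho and H.~M. Lee, Phys. Rev. D \textbf{100}, 044046 (2019).
\bibitem{Colin1} T.~Colin, S.~Tanay and L.~Bernard, Phys. Rev. D \textbf{114}, 064051 (2026), arXiv:2603.20031.
\bibitem{PW} D.~Podr\'apsk\'y and V.~Witzany, arXiv:2612.29344.
\bibitem{KCY} A.~Klein, N.~Cornish and N.~Yunes, arXiv:1305.1932.
\bibitem{CKYC} K.~Chatziioannou, A.~Klein, N.~Yunes and N.~Cornish, arXiv:1307.4418.
\bibitem{ZKG} X.~Zhao, M.~Kesden and D.~Gerosa, arXiv:1705.02369.
\bibitem{Top} F.~Klein, \textit{The Mathematical Theory of the Top} (Scribner, New York, 1897).
\bibitem{Weil} A.~Weil, \textit{Elliptic Functions according to Eisenstein and Kronecker} (Springer, Berlin, 1976).
\bibitem{updown} D.~Gerosa \textit{et al.}, Phys. Rev. Lett. \textbf{115}, 141102 (2015).
\bibitem{WW} E.~T. Whittaker and G.~N. Watson, \textit{A Course of Modern Analysis}, 4th ed. (Cambridge University Press, 1927), Chaps.~XX--XXII.
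\bibitem{Fan} K.~Fan, Proc. Natl. Acad. Sci. USA \textbf{35}, 652 (1949).
\end{thebibliography}

\end{document}
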